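\documentclass[11pt, letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pmone}{\{-1,1\}}
\newcommand{\cB}{\mathcal{B}_s}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\Var}{\mathrm{Var}}

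\title{Testing Fourier sparsity over every finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Boolean function on a finite Abelian group is $s$-sparse if at most $s$ of its Fourier coefficients are non-zero. Gopalan, O'Donnell, Servedio, Shpilka and Wimmer (SIAM Journal on Computing, 2011) showed that over $\Z_2^n$ this property can be tested with $\mathrm{poly}(s,1/\epsilon)$ queries. For an Abelian group of exponent $\Delta$, the best known tester, due to Chakraborty, Datta, Dutta, Ghosh and Sanyal, makes $\mathrm{poly}((2s)^{\varphi(\Delta)},1/\epsilon)$ queries. We show that no dependence on the group is necessary.
\begin{itemize}
\item Over every finite Abelian group, $s$-sparsity can be tested non-adaptively, with one-sided error, using $O(s\log^3 s+1/\epsilon)$ queries. As a bound that holds for all Abelian groups, this is optimal in $s$ up to the logarithmic factor.
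\item Over every finite group, with sparsity defined as the rank of the matrix $(f(xy))_{x,y}$, it can be tested non-adaptively using $\widetilde{O}(s^4+s^2/\epsilon)$ queries.
\end{itemize}
Both results rest on a stability theorem, valid over any field: if the matrix $(f(xy))_{x,y}$ is within Hamming distance $\gamma\le 1/(200s^2)$ of some matrix of rank $s$, then $f$ is within distance $4\gamma$ of an $s$-sparse function. The order of this threshold is tight.

The earlier tester relies on a lower bound for the non-zero Fourier coefficients of a sparse Boolean function. We also show that over $\Z_p^n$ the exponent $(p-1)/2$ in that bound cannot be improved.
\end{abstract}

\section{Introduction}

Fourier sparsity is one of the basic complexity measures of a Boolean function. It governs the number of random examples needed to learn the function exactly~\cite{HR16}, and it equals the rank of the communication matrix of the associated XOR function. Over $\Z_2^n$ the Boolean functions of sparsity $1$ are the parities and their negations. Testing sparsity is thus a natural extension of the linearity testing problem of Blum, Luby and Rubinfeld~\cite{BLR93}.

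For functions $f,g$ on the same finite set, let $\dist(f,g)$ be the fraction of points at which they differ. We use the same notation for matrices, and for the distance from a function to a class. Let $\cB(G)$ be the class of functions $f:G\to\pmone$ of sparsity at most $s$. An \emph{$\epsilon$-tester} for $\cB(G)$ is a randomized algorithm that knows $G$ and queries an unknown $f:G\to\pmone$. With probability at least $2/3$ it must accept if $f\in\cB(G)$, and reject if $\dist(f,\cB(G))\ge\epsilon$. It has \emph{one-sided error} if it never rejects a member of $\cB(G)$. It is \emph{non-adaptive} if it selects all its queries before seeing any answer.

For $G=\Z_2^n$, Gopalan et al.~\cite{GOSSW11} gave a tester with $\mathrm{poly}(s,1/\epsilon)$ queries, and a lower bound of $\Omega(\sqrt{s})$. For constant $\epsilon$, Ghosh, Maitra and Roy~\cite{GMR26} improved these bounds to $\widetilde{O}(s^4)$ and $\Omega(s)$. Nearly linear bounds are known for a different problem, that of estimating to constant accuracy the $\ell_2$ distance from sparse \emph{real-valued} functions~\cite{YZ20,GR25}. That distance can be small for a function that is far from $\cB(G)$.

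The problem over other Abelian groups was taken up by Chakraborty, Datta, Dutta, Ghosh and Sanyal. Recall that the exponent of a group is the least common multiple of the orders of its elements. We write $\varphi$ for Euler's totient function.

\begin{theorem}[\cite{CDDGS24}]
\label{thm:known}
Let $G$ be a finite Abelian group of exponent $\Delta$. Every non-zero Fourier coefficient of a function in $\cB(G)$ has magnitude at least $(2s)^{-\varphi(\Delta)/2}$. Moreover, $\cB(G)$ has a non-adaptive $\epsilon$-tester with $\mathrm{poly}((2s)^{\varphi(\Delta)},1/\epsilon)$ queries.
\end{theorem}

This bound is polynomial in $s$ only when $\Delta$ is bounded. Over $\Z_p^n$, for instance, it is $s^{O(p)}$. It leaves open whether sparsity can be tested with $\mathrm{poly}(s,1/\epsilon)$ queries for one polynomial that works over all groups. We answer this question affirmatively, and for Abelian groups we obtain a nearly linear bound.

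Throughout, $s\ge 2$ is an integer, $0<\epsilon<1$, and all implied constants are absolute. The notation $\widetilde{O}$ hides factors polylogarithmic in $s/\epsilon$.

\subsection{Sparsity over a finite group}
\label{sec:sparsity}

Let $G$ be a finite group, $\F$ a field and $f:G\to\F$ a function. The \emph{group matrix} of $f$ is $M_f=(f(xy))_{x,y\in G}$. We define the \emph{sparsity} of $f$ by
\[
k(f):=\rank(M_f),
\]
and call $f$ \emph{$s$-sparse} if $k(f)\le s$. For Boolean functions the field is always $\C$.

\paragraph{Abelian groups.} If $G$ is Abelian and $\F=\C$, then $f(x+y)=\sum_\chi \wh{f}(\chi)\chi(x)\chi(y)$. Since characters are linearly independent, $k(f)$ is the number of non-zero Fourier coefficients.

\paragraph{Non-Abelian groups.} For general $G$ and $\F=\C$ we have $k(f)=\sum_\rho \dim(\rho)\cdot\rank(\wh{f}(\rho))$, where $\rho$ runs over the irreducible representations. This is the least dimension of a representation that has $f$ as a matrix coefficient. Our proofs use only the definition by rank.

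\subsection{Our contributions}

\begin{enumerate}[leftmargin=*]
\item \textbf{Testing over Abelian groups}: Our main result is the following.

\begin{theorem}
\label{thm:abelian}
For every finite Abelian group $G$, the class $\cB(G)$ has a non-adaptive $\epsilon$-tester with one-sided error that makes
\[
O\left(s\log^3 s+\frac{1}{\epsilon}\right)
\]
queries.
\end{theorem}

\textbf{Comparison with earlier bounds:} Theorem~\ref{thm:abelian} replaces the exponent $O(\varphi(\Delta))$ in Theorem~\ref{thm:known} by $1+o(1)$. In view of the $\Omega(s)$ lower bound of~\cite{GMR26} over $\Z_2^n$, no bound valid for all Abelian groups can improve the dependence on $s$ by more than a factor of $O(\log^3 s)$. The theorem is about queries only: the tester ends with an exhaustive search, and we do not claim that it runs in polynomial time.

\item \textbf{Testing over arbitrary groups}: Without commutativity we still obtain a fixed polynomial.

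\begin{theorem}
\label{thm:general}
For every finite group $G$, the class $\cB(G)$ has a non-adaptive $\epsilon$-tester that makes $\widetilde{O}(s^4+s^2/\epsilon)$ queries. For every field $\F$, the same bound holds for testing whether a function $f:G\to\F$ is $s$-sparse.
\end{theorem}

\item \textbf{Stability of low-rank group matrices}: If $\dist(f,g)=\gamma$ and $g$ is $s$-sparse, then $M_f$ is at distance $\gamma$ from the matrix $M_g$, which has rank at most $s$. Both testers depend on a converse, in which the low-rank matrix is not assumed to have any symmetry.

\begin{theorem}
\label{thm:stability}
Let $G$ be a finite group, $\F$ a field and $f:G\to\F$. Suppose that $\dist(M_f,L)\le\gamma$ for some matrix $L$ over $\F$ of rank at most $s$, where $\gamma\le 1/(200s^2)$. Then there is an $s$-sparse $g:G\to\F$ with
\[
\dist(f,g)\le 4\gamma.
\]
If $f$ takes values in $\pmone$, then so does $g$.
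\end{theorem}

The threshold has the right order. Let $f$ be the indicator of $0$ in $\Z_{s+1}$. Then $M_f$ is a permutation matrix, and it is at distance $\gamma=1/(s+1)^2$ from a matrix of rank $s$. However, every $s$-sparse function is at distance at least $(s+1)\gamma$ from $f$.

\item \textbf{Small Fourier coefficients}: The tester of Theorem~\ref{thm:known} estimates Fourier weights to a precision dictated by the smallest possible non-zero coefficient. It was shown in~\cite{CDDGS24} that over $\Z_p^n$, for primes $p\ge5$, this coefficient can be as small as $s^{-1-\alpha_p}$ for some $\alpha_p>0$. We determine the exact exponent.

\begin{theorem}
\label{thm:small}
Let $p$ be an odd prime, $n\ge2$ and $s=p^n$. There are $f\in\cB(\Z_p^n)$ and a character $\chi$ such that
\[
0<|\wh{f}(\chi)|\le (3p/s)^{(p-1)/2}.
\]
\end{theorem}

Thus, for fixed $p$, the first part of Theorem~\ref{thm:known} is tight up to a constant factor. In particular, Theorem~\ref{thm:abelian} cannot be obtained by sharpening it.
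\end{enumerate}

\subsection{Applications of our results}

When $G=\Z_N$, a function $f:G\to\F$ is a sequence of period $N$, and $k(f)$ is its \emph{linear complexity}, the order of the shortest linear recurrence that it satisfies. By Theorem~\ref{thm:general}, linear complexity at most $s$ can be tested with a number of queries that depends on neither the period nor the field.

Theorem~\ref{thm:stability} can also be read as a statement about matrix rigidity. Let $d$ be the distance from $f$ to the nearest $s$-sparse function. Then the fraction of the entries of $M_f$ that must be changed to bring its rank down to $s$ lies between $\min\{d/4,\,1/(200s^2)\}$ and $d$.

\section{Proof techniques for the stability theorem}

The uncertainty principle says that a non-zero $s$-sparse function is non-zero on at least a $1/s$ fraction of the group. We first prove a version that tolerates errors (Lemma~\ref{lem:gap}): if $M_h$ is $\gamma$-close to a matrix of rank $s$, then the density of the support of $h$ is either $O(\gamma)$ or $\Omega(1/s)$. The reason is that a support of intermediate density lets us sample a large triangular submatrix that avoids the errors.

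We apply this to linear combinations of $O(s)$ translates of $f$. Each such combination has support of density either $O(s\gamma)$ or $\Omega(1/s)$. When $\gamma$ is a small multiple of $1/s^2$ the two ranges are well separated, so the sum of two combinations of the first kind is again of the first kind. We may therefore treat these combinations as zero and do exact linear algebra, with no accumulation of errors. Modulo them, the translates of $f$ have a basis of size at most $s$, on which the group acts by matrices. The function $g$ is read off from this action.

Theorem~\ref{thm:general} then follows by running a known tester for matrix rank on $M_f$.

\section{Proof techniques for the Abelian tester}

\paragraph{Outline of the algorithm:} We pull $f$ back along a random affine map $\Pi:\Z_\Delta^m\to G$ with $m=O(\log s)$. We query $f\circ\Pi$ at $O(s\log^3s)$ random points, and reject if no sparse Boolean function on $\Z_\Delta^m$ fits the answers. The idea of restricting to logarithmic dimension and then learning exactly is taken from the Booleanity tester of Haviv and Regev~\cite{HR16}, who worked over $\Z_2^n$ under the promise that the input is sparse.

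\paragraph{Removing the dependence on $\Delta$:} The group $\Z_\Delta^m$ may be arbitrarily large. However, the Fourier support of a Boolean function is closed under Galois conjugation, so for a sparse function it contains only characters of order $O(s^2)$. There are $\exp(O(\log^2s))$ such characters, whatever $\Delta$ is. The list-size argument of~\cite{HR16} then shows that the samples rule out every candidate at distance $\Omega(1/s)$ from $f\circ\Pi$.

\paragraph{From local to global:} It remains to prove that if $f\circ\Pi$ is close to a sparse Boolean function with constant probability, then so is $f$ (Lemma~\ref{lem:local}). Approximating and rounding Fourier coefficients is not an option, because of Theorem~\ref{thm:small}. Instead, we correct $f$ separately on each coset of a random subgroup. For a truly sparse function, the Fourier coefficients on three cosets of a typical parallelogram determine those on the fourth by a multiplicative identity. We show that the corrected function satisfies this identity \emph{exactly} on all but an $O(1/s^2)$ fraction of parallelograms. The identity has at most $s$ terms, so it supplies a matrix of rank at most $s$ to which Theorem~\ref{thm:stability} applies.

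\section{Preliminaries}

Logarithms are to base $2$, and random elements of finite sets are uniform. We write Abelian groups additively and general groups multiplicatively. The \emph{weight} of $h:G\to\F$ is $\wt(h):=\Pr_x[h(x)\ne0]$. For $a\in G$, the \emph{translate} $h_a$ is defined by $h_a(z)=h(az)$. The translates of $h$ are the rows of $M_h$.

\subsection{Sparse functions}

The next lemma is standard~\cite{DS89,Mes92}. We include its short proof.

\begin{lemma}[Uncertainty principle]
\label{lem:uncertainty}
If $h:G\to\F$ is not identically zero, then $\wt(h)\ge1/k(h)$.
\end{lemma}
\begin{proof}
Choose translates of $h$ one at a time, each non-zero at some point where all the earlier ones vanish, until their supports cover $G$. At least $1/\wt(h)$ translates are chosen, and they are linearly independent.
\end{proof}

\begin{corollary}
\label{cor:distance}
Distinct members of $\cB(G)$ are at distance at least $1/(2s)$.
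\end{corollary}

For Abelian $G$ and $f:G\to\C$, we write $\wh{f}(\chi)=\E_x[f(x)\overline{\chi(x)}]$ and $\supp(\wh{f})=\{\chi:\wh{f}(\chi)\ne0\}$.

\begin{lemma}
\label{lem:order}
Let $G$ be Abelian and $f\in\cB(G)$. Then every $\chi\in\supp(\wh{f})$ has order at most $2s^2$.
\end{lemma}
\begin{proof}
Let $\chi$ have order $r$, and let $\omega$ be a primitive $r$-th root of unity. For $j$ coprime to $r$, the automorphism $\omega\mapsto\omega^j$ of $\Q(\omega)$ sends $\wh{f}(\chi)$ to $\wh{f}(\chi^j)$, because $f$ is rational-valued. So all these coefficients are non-zero, and $\varphi(r)\le s$. The lemma follows from the elementary bound $\varphi(r)\ge\sqrt{r/2}$.
\end{proof}

\subsection{Random flats}

Fix a positive integer $\Delta$ and write $H_m:=\Z_\Delta^m$. In this subsection $A$ is a finite Abelian group whose exponent divides $\Delta$.

\begin{defi}[Flat]
An \emph{$m$-flat} in $A$ is a map $\Pi:H_m\to A$ of the form $\Pi(z)=a_0+\sum_{i=1}^m z_ia_i$, with $a_0,\dots,a_m\in A$. It need not be injective. In a \emph{random} $m$-flat, $a_0,\dots,a_m$ are independent and uniform.
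\end{defi}

Equivalently, a random $m$-flat is obtained by choosing its $m+1$ \emph{defining points} $\Pi(0),\Pi(e_1),\dots,\Pi(e_m)$ independently and uniformly. A character composed with a flat is a scalar multiple of a character, which gives the following.

\begin{observation}
\label{obs:pullback}
If $f\in\cB(A)$ and $\Pi$ is an $m$-flat in $A$, then $f\circ\Pi\in\cB(H_m)$.
\end{observation}

Call a tuple $(z_0,\dots,z_t)$ of points of $H_m$ \emph{generic} if $\Pi(z_0),\dots,\Pi(z_t)$ are independent and uniform for a random $m$-flat $\Pi$ in $A$.

\begin{lemma}
\label{lem:generic}
If $m\ge t+3$, then a random tuple in $H_m^{t+1}$ is generic with probability at least $1-2^{t+1-m}$.
\end{lemma}
\begin{proof}
Let $D$ be the $t\times m$ matrix over $\Z_\Delta$ with rows $z_j-z_0$. It is uniformly distributed. For a prime $p$ dividing $\Delta$, its rank modulo $p$ is less than $t$ with probability at most $\sum_{j=0}^{t-1}p^{j-m}\le p^{t-m}$. Since $m-t\ge3$, these probabilities sum to at most $\sum_{n\ge2}n^{t-m}\le2^{t+1-m}$.

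Suppose $D$ has rank $t$ modulo every such $p$. Then it has a right inverse modulo each prime power dividing $\Delta$, and hence over $\Z_\Delta$. So the homomorphism $A^m\to A^t$ given by $D$ is onto, and the differences $\Pi(z_j)-\Pi(z_0)$ are independent and uniform. The choice of $a_0$ makes $\Pi(z_0)$ uniform and independent of them.
\end{proof}

\begin{corollary}
\label{cor:variance}
Let $m\ge4$ and let $S\subseteq A$ have density $\mu$. For a random $m$-flat $\Pi$ in $A$, let $\mu_\Pi:=\Pr_z[\Pi(z)\in S]$. Then $\E[\mu_\Pi]=\mu$ and $\Var[\mu_\Pi]\le2^{2-m}\mu$.
\end{corollary}
\begin{proof}
Each $\Pi(z)$ is uniform, which gives the mean. The probability that both $\Pi(z)$ and $\Pi(z')$ lie in $S$ is $\mu^2$ for a generic pair $(z,z')$, and at most $\mu$ for any pair. By Lemma~\ref{lem:generic} with $t=1$, $\E[\mu_\Pi^2]\le\mu^2+2^{2-m}\mu$.
\end{proof}

\subsection{Testing the rank of a matrix}

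The following theorem improves on a tester of Krauthgamer and Sasson~\cite{KS03}. We need it only for Theorem~\ref{thm:general}.

\begin{theorem}[\cite{BLWZ19}]
\label{thm:BLWZ}
Over any field, there is a non-adaptive algorithm that reads $(s^2/\gamma)\cdot\mathrm{polylog}(s/\gamma)$ entries of a square matrix $M$ and, with probability at least $2/3$, accepts if $\rank(M)\le s$ and rejects if $\dist(M,L)\ge\gamma$ for every $L$ of rank at most $s$.
\end{theorem}

\section{Proofs for arbitrary groups}

\subsection{A robust uncertainty principle}

The lemma below is related to the fact, due to Gavinsky and Lovett~\cite{GL14}, that a matrix of rank $r$ with at most a $1/(4r)$ fraction of non-zero entries has a large zero submatrix. We give a direct proof.

\begin{lemma}
\label{lem:gap}
Let $h:G\to\F$, and suppose that $\dist(M_h,L)\le\gamma$ for a matrix $L$ of rank at most $r$, where $r\ge1$. Then
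\[
\wt(h)\le4\gamma\qquad\text{or}\qquad\wt(h)\ge\frac{1}{5r}.
\]
\end{lemma}
\begin{proof}
Let $w=\wt(h)$ and assume $w>4\gamma$. Choose $2r$ pairs $(x_i,y_i)$ independently and uniformly from $\{(x,y):h(xy)\ne0\}$. This set has density $w$, so
\[
\Pr[L(x_i,y_i)=0]\le\gamma/w<1/4.
\]
Every row and every column of $M_h$ has the same number of non-zero entries. Hence each $x_i$ and each $y_j$ is uniform in $G$, and for $i\ne j$ they are independent. So for $i\ne j$,
\[
\Pr[L(x_i,y_j)\ne0]\le w+\gamma\le5w/4.
\]
Let $I$ be the set of indices $i$ such that $L(x_i,y_i)\ne0$ and $L(x_i,y_j)=0$ for all $j<i$. The matrix $(L(x_i,y_j))_{i,j\in I}$ is triangular with non-zero diagonal, so $|I|\le r$. Therefore
\[
r\ge\E[|I|]\ge\frac34\cdot2r-\binom{2r}{2}\frac{5w}{4}\ge\frac{3r}{2}-\frac{5r^2w}{2},
\]
which gives $w\ge1/(5r)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stability}}

Fix $f$, $L$ and $\gamma\le1/(200s^2)$ as in the theorem. Call a function $h:G\to\F$ \emph{light} if $\wt(h)\le12s\gamma$. Note that
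\begin{equation}
\label{eq:light}
12s\gamma<\frac{1}{10s}.
\end{equation}

\begin{claim}
\label{claim:subspace}
Let $t\le2s+1$ and $a_1,\dots,a_t\in G$. The light functions in the span of $f_{a_1},\dots,f_{a_t}$ form a linear subspace.
\end{claim}
\begin{proof}
Let $h=\sum_ic_if_{a_i}$. Then $M_h(x,y)=\sum_ic_iM_f(a_ix,y)$, so $M_h$ is within distance $t\gamma\le3s\gamma$ of the matrix $(\sum_ic_iL(a_ix,y))_{x,y}$. The rows of this matrix lie in the row space of $L$, so its rank is at most $s$. By Lemma~\ref{lem:gap}, either $h$ is light or $\wt(h)\ge1/(5s)$.

By Equation~\eqref{eq:light}, the sum of two light functions in the span has weight less than $1/(5s)$, so it is light. Scalar multiples of light functions are clearly light.
\end{proof}

\begin{claim}
\label{claim:dependent}
For any $a_1,\dots,a_{s+1}\in G$ there is a non-zero $c\in\F^{s+1}$ such that $\sum_ic_if_{a_i}$ is light.
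\end{claim}
\begin{proof}
By averaging, there is an $x\in G$ with $\sum_i\Pr_y[f(a_ixy)\ne L(a_ix,y)]\le(s+1)\gamma$. Since $\rank(L)\le s$, some non-zero $c$ satisfies $\sum_ic_iL(a_ix,y)=0$ for all $y$. For $h=\sum_ic_if_{a_i}$ we get $\wt(h)=\Pr_y[h(xy)\ne0]\le(s+1)\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Let $b_1,\dots,b_r$ be a longest sequence in $G$ (possibly empty) such that $\sum_ic_if_{b_i}$ is light only for $c=0$. By Claim~\ref{claim:dependent}, $r\le s$. By maximality, for every $a\in G$ there is a row vector $c(a)\in\F^r$ such that
\begin{equation}
\label{eq:coordinates}
f_a-\sum_{i=1}^rc_i(a)f_{b_i}\quad\text{is light.}
\end{equation}
This vector is unique. Indeed, by Claim~\ref{claim:subspace} the difference of two such expressions is a light combination of $f_{b_1},\dots,f_{b_r}$.

\paragraph{The action of the group.} For $y\in G$, let $\rho(y)$ be the $r\times r$ matrix whose $i$-th row is $c(b_iy)$. Thus each of the functions
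\[
f_{b_iy}-\sum_j\rho_{ij}(y)f_{b_j}
\]
is light. Replacing the argument $z$ by $yz$ in Equation~\eqref{eq:coordinates} does not change the weight, so $f_{ay}-\sum_ic_i(a)f_{b_iy}$ is light as well. All these functions lie in the span of $2r+1$ translates of $f$. By Claim~\ref{claim:subspace}, their combination $f_{ay}-\sum_j(c(a)\rho(y))_jf_{b_j}$ is light. Uniqueness now gives
\begin{equation}
\label{eq:action}
c(ay)=c(a)\rho(y)\qquad\text{for all }a,y\in G.
\end{equation}

\paragraph{The function $g$.} By Equation~\eqref{eq:coordinates} and averaging, there is a $z_0\in G$ such that $f(az_0)=\sum_ic_i(a)f(b_iz_0)$ for all but a $12s\gamma$ fraction of $a\in G$. Let $v$ be the column vector $(f(b_iz_0))_{i\le r}$, and define
\[
g(x):=c(xz_0^{-1})\,v.
\]
Then $\dist(f,g)\le12s\gamma$. By Equation~\eqref{eq:action}, $g(xy)=c(x)\cdot\rho(yz_0^{-1})v$, so $k(g)\le r\le s$.

\paragraph{Improving the distance.} The matrix $M_{f-g}$ is within distance $\gamma$ of $L-M_g$, which has rank at most $2s$. By Equation~\eqref{eq:light}, $\wt(f-g)<1/(10s)$. So Lemma~\ref{lem:gap} gives $\dist(f,g)\le4\gamma$.

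\paragraph{Boolean values.} Suppose $f$ takes values in $\pmone$. The entrywise square of $M_g$ has rank at most $s^2$, so $k(g^2-1)\le s^2+1$. On the other hand, $\wt(g^2-1)\le4\gamma<1/(s^2+1)$. By Lemma~\ref{lem:uncertainty}, $g^2=1$ everywhere.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Run the algorithm of Theorem~\ref{thm:BLWZ} on $M_f$ with $\gamma=\min\{\epsilon/5,\,1/(200s^2)\}$. Reading an entry costs one query to $f$, so the number of queries is $\widetilde{O}(s^4+s^2/\epsilon)$. If $f$ is $s$-sparse, then $\rank(M_f)\le s$. If $M_f$ is within distance $\gamma$ of a matrix of rank at most $s$, then by Theorem~\ref{thm:stability} $f$ is within distance $4\gamma<\epsilon$ of an $s$-sparse function, which is Boolean if $f$ is. This proves both statements.
\end{proof}

\section{Proofs for Abelian groups}

In this section $G$ is a finite Abelian group of exponent $\Delta$, and $H_m=\Z_\Delta^m$. We fix the parameters
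\[
\eta:=\frac{1}{10s},\qquad\gamma_0:=\frac{1}{200s^2}.
\]
By Corollary~\ref{cor:distance}, distinct $s$-sparse Boolean functions are at distance at least $5\eta$. Let $\ell$ and then $m_0$ be the least integers such that
\begin{equation}
\label{eq:parameters}
161s^2\,2^{-\ell}\le\frac{\gamma_0}{2},\qquad 2^{2\ell+6-m_0}\le\frac{\gamma_0^2}{1200}.
\end{equation}
Both $\ell$ and $m_0$ are $O(\log s)$.

\subsection{Eliminating distant candidates}

The next lemma adapts the sampling argument of Haviv and Regev~\cite{HR16}. Its starting point is a bound on the Fourier $\ell_1$-norm in terms of sparsity and weight; see~\cite{HR16,CMMMPS21} for this bound over $\Z_2^n$.

\begin{lemma}
\label{lem:list}
There is an absolute constant $C_0$ such that for every $m\ge1$, every $u:H_m\to\pmone$ and every $\beta\ge\eta$, the number of $F\in\cB(H_m)$ with $\dist(F,u)\le\beta$ is at most $\exp(C_0\,\beta sm\log^2s)$.
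\end{lemma}
\begin{proof}
Let $\cX$ be the set of characters of $H_m$ of order at most $2s^2$. At most $r^m$ characters have order $r$, so $|\cX|\le(2s^2)^{m+1}$. Call the functions $0$, $\pm\mathrm{Re}\,\chi$ and $\pm\mathrm{Im}\,\chi$, for $\chi\in\cX$, \emph{atoms}. Atoms take values in $[-1,1]$.

Fix one function $F_0$ in the list, if there is any. For $F$ in the list let $h=F-F_0$. Then $k(h)\le2s$ and $\E[h^2]=4\,\dist(F,F_0)\le8\beta$. By the Cauchy--Schwarz inequality and Parseval's identity,
\[
\sum_\chi|\wh{h}(\chi)|\le\sqrt{2s\cdot8\beta}=4\sqrt{s\beta}.
\]
By Lemma~\ref{lem:order}, $\supp(\wh{h})\subseteq\cX$. Since $h$ is real,
\[
h=\sum_{\chi\in\cX}\left(\mathrm{Re}\,\wh{h}(\chi)\cdot\mathrm{Re}\,\chi-\mathrm{Im}\,\wh{h}(\chi)\cdot\mathrm{Im}\,\chi\right).
\]
Hence $h/\lambda$ is a convex combination of atoms, where $\lambda:=6\sqrt{s\beta}$.

Sample $N=\lceil2\lambda^2\ln(16s)\rceil$ atoms independently according to this combination, and let $\tilde{h}$ be $\lambda$ times their average. By Hoeffding's inequality, for each $z\in H_m$,
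\[
\Pr[|\tilde{h}(z)-h(z)|\ge1]\le2\exp(-N/(2\lambda^2))\le\frac{1}{8s}.
\]
So there is a sequence of $N$ atoms for which $F$ equals the sign of $F_0+\tilde{h}$ on all but a $1/(8s)$ fraction of $H_m$. Two functions that are described in this way by the same sequence are within distance $1/(4s)$, and so they coincide by Corollary~\ref{cor:distance}. The list therefore has at most $(4|\cX|+1)^N$ members. Since $s\beta\ge1/10$, we have $N=O(s\beta\log s)$, and the lemma follows.
\end{proof}

Define
\[
q(m):=\lceil2C_0\,sm\log^2s+50s\rceil.
\]

\begin{corollary}
\label{cor:eliminate}
Let $u:H_m\to\pmone$, and choose $q(m)$ independent random points of $H_m$. With probability at least $0.99$, every $F\in\cB(H_m)$ with $\dist(F,u)\ge\eta$ disagrees with $u$ on at least one of these points.
\end{corollary}
\begin{proof}
A function $F$ with $2^j\eta\le\dist(F,u)<2^{j+1}\eta$ agrees with $u$ on all the points with probability at most $\exp(-2^j\eta\,q(m))$. By Lemma~\ref{lem:list} and a union bound, the probability of failure is at most
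\[
\sum_{j\ge0}\exp\left(2^j\eta\,(2C_0\,sm\log^2s-q(m))\right)\le\sum_{j\ge0}\exp(-5\cdot2^j)<0.01.\qedhere
\]
\end{proof}

\subsection{From flats to the whole group}

This subsection proves the main technical lemma behind Theorem~\ref{thm:abelian}.

\begin{lemma}
\label{lem:local}
Let $f:G\to\pmone$, $m\ge m_0$, and let $\Pi$ be a random $m$-flat in $G$. If
\[
\Pr_\Pi[\dist(f\circ\Pi,\cB(H_m))\le\eta]>0.01,
\]
then $\dist(f,\cB(G))\le3\eta$.
\end{lemma}

\paragraph{Correcting $f$ on cosets.} For $u:H_\ell\to\pmone$, at most one member of $\cB(H_\ell)$ lies within distance $2\eta$ of $u$. Let $\Dec(u)$ be this member if it exists, and let $\Dec(u)=u$ otherwise. In both cases $\dist(u,\Dec(u))\le2\eta$. The operation $\Dec$ commutes with translations, because $\cB(H_\ell)$ is invariant under them.

For a homomorphism $\phi:H_\ell\to G$ and a point $w\in G$, define
\[
D_{\phi,w}:=\Dec\big(z\mapsto f(w+\phi(z))\big),\qquad g_\phi(w):=D_{\phi,w}(0).
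\]
The function $g_\phi$ is Boolean, and $g_\phi(w+\phi(z))=D_{\phi,w}(z)$ for all $w$ and $z$. Since $w+\phi(z)$ is uniform in $G$ for random $w$ and $z$, we get
\begin{equation}
\label{eq:corrected}
\dist(f,g_\phi)\le2\eta\qquad\text{for every }\phi.
\end{equation}

\paragraph{Consistent flats.} We write an $(\ell+2)$-flat as a tuple $(w,a,b,\phi)$. It stands for the map $(i,j,z)\mapsto w+ia+jb+\phi(z)$, where $i,j\in\Z_\Delta$ and $z\in H_\ell$.

\begin{defi}
An $(\ell+2)$-flat $(w,a,b,\phi)$ in $G$ is \emph{consistent} if $D_{\phi,w}$ is $s$-sparse and
\begin{equation}
\label{eq:consistent}
g_\phi(w+a+b)=\sum_{\psi\in\supp(\wh{D}_{\phi,w})}\frac{\wh{D}_{\phi,w+a}(\psi)\;\wh{D}_{\phi,w+b}(\psi)}{\wh{D}_{\phi,w}(\psi)}.
\end{equation}
\end{defi}

Let $\mu$ be the probability that a random $(\ell+2)$-flat in $G$ is not consistent. For an $m$-flat $\Pi$ in $G$, let $U(\Pi)$ be the probability that $\Pi\circ\sigma$ is not consistent, where $\sigma$ is a random $(\ell+2)$-flat in $H_m$.

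\begin{claim}
\label{claim:good}
If $\dist(f\circ\Pi,\cB(H_m))\le\eta$, then $U(\Pi)\le\gamma_0/2$.
\end{claim}
\begin{proof}
Let $F\in\cB(H_m)$ be within distance $\eta$ of $f\circ\Pi$, and let $\sigma=(w,a,b,\phi)$ be a random $(\ell+2)$-flat in $H_m$. For $i,j\in\{0,1\}$, the map $\sigma_{ij}(z)=w+ia+jb+\phi(z)$ is a random $\ell$-flat in $H_m$. Consider the following two events.
\begin{itemize}
\item For all $i,j\in\{0,1\}$, $\dist(f\circ\Pi\circ\sigma_{ij},F\circ\sigma_{ij})\le2\eta$. By Corollary~\ref{cor:variance} and Chebyshev's inequality, this fails with probability at most $4\cdot2^{2-\ell}\eta/\eta^2=160s\,2^{-\ell}$.
\item The characters $\chi\circ\phi$, for $\chi\in\supp(\wh{F})$, are distinct. Two distinct characters agree at a random point with probability at most $1/2$, and the points $\phi(e_1),\dots,\phi(e_\ell)$ are independent. So this fails with probability at most $s^22^{-\ell}$.
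\end{itemize}
By Equation~\eqref{eq:parameters}, both events occur with probability at least $1-\gamma_0/2$. Suppose they do, and let $D_{ij}=\Dec(f\circ\Pi\circ\sigma_{ij})$. The first event and Observation~\ref{obs:pullback} give $D_{ij}=F\circ\sigma_{ij}$, which is $s$-sparse. By the second event, the Fourier support of $D_{ij}$ is $\{\chi\circ\phi:\chi\in\supp(\wh{F})\}$, and for these $\chi$,
\[
\wh{D}_{ij}(\chi\circ\phi)=\wh{F}(\chi)\,\chi(w)\chi(a)^i\chi(b)^j.
\]
Consequently,
\[
\sum_{\psi\in\supp(\wh{D}_{00})}\frac{\wh{D}_{10}(\psi)\wh{D}_{01}(\psi)}{\wh{D}_{00}(\psi)}=\sum_\chi\wh{F}(\chi)\chi(w+a+b)=F(w+a+b)=D_{11}(0).
\]
This is Equation~\eqref{eq:consistent} for the flat $\Pi\circ\sigma$.
\end{proof}

\begin{claim}
\label{claim:concentration}
For a random $m$-flat $\Pi$ in $G$ with $m\ge m_0$, $\Pr[|U(\Pi)-\mu|\ge\gamma_0/2]\le0.01$.
\end{claim}
\begin{proof}
Let $\sigma,\sigma'$ be independent random $(\ell+2)$-flats in $H_m$, and let $\tau=2^{2\ell+6-m}$. By Lemma~\ref{lem:generic}, their $2\ell+6$ defining points form a generic tuple with probability at least $1-\tau$. When they do, $\Pi\circ\sigma$ and $\Pi\circ\sigma'$ are independent random flats in $G$. It follows that $\E[U(\Pi)]\ge\mu-\tau$ and $\E[U(\Pi)^2]\le\mu^2+\tau$. Thus $\E[(U(\Pi)-\mu)^2]\le3\tau$. By Markov's inequality and Equation~\eqref{eq:parameters}, the probability in question is at most $12\tau/\gamma_0^2\le0.01$.
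\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
By the hypothesis and Claim~\ref{claim:concentration}, some $\Pi$ satisfies both $\dist(f\circ\Pi,\cB(H_m))\le\eta$ and $|U(\Pi)-\mu|<\gamma_0/2$. Claim~\ref{claim:good} then gives $\mu\le\gamma_0$.

Fix $w$ and $\phi$ such that $(w,a,b,\phi)$ is consistent for all but a $\gamma_0$ fraction of the pairs $(a,b)\in G^2$. In particular, $D_{\phi,w}$ is $s$-sparse. Let $L(a,b)$ be the right hand side of Equation~\eqref{eq:consistent}. It is a sum of at most $s$ terms, each of which is a function of $a$ times a function of $b$. So $\rank(L)\le s$.

The group matrix of the Boolean function $x\mapsto g_\phi(w+x)$ is within distance $\gamma_0$ of $L$. By Theorem~\ref{thm:stability} and the invariance of $\cB(G)$ under translations,
\[
\dist(g_\phi,\cB(G))\le4\gamma_0\le\eta.
\]
Together with Equation~\eqref{eq:corrected}, this proves the lemma.
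\end{proof}

\subsection{Proof of Theorem~\ref{thm:abelian}}

Set $m=\lceil C_1\log s\rceil$ and $q=q(m)$, where the absolute constant $C_1$ is large enough that $m\ge m_0$ and $q\le2^{m-2}$ for all $s\ge2$. Then $q=O(s\log^3s)$.

\begin{algorithm}[H]
\caption{Sparsity tester for a finite Abelian group $G$}
\label{alg:tester}
\textbf{Input:} Query access to $f:G\to\pmone$, and parameters $s,\epsilon$.\\
\For{$\lceil10/\min\{1,q\epsilon\}\rceil$ independent rounds}{
Choose a random $m$-flat $\Pi$ in $G$, and independent random points $z_1,\dots,z_{2q}\in H_m$.\\
Query $f$ at $\Pi(z_1),\dots,\Pi(z_{2q})$.\\
Reject if no $F\in\cB(H_m)$ satisfies $F(z_i)=f(\Pi(z_i))$ for all $i$.
}
Accept.
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
Algorithm~\ref{alg:tester} is non-adaptive and makes $O(q+1/\epsilon)$ queries. By Observation~\ref{obs:pullback}, it always accepts when $f\in\cB(G)$.

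Suppose that $\dist(f,\cB(G))\ge\epsilon$. We show that each round rejects with probability at least $\min\{1,q\epsilon\}/5$. The algorithm then accepts with probability at most $e^{-2}<1/3$.

\paragraph{Case 1: $\dist(f,\cB(G))>3\eta$.} By Lemma~\ref{lem:local}, with probability at least $0.99$ every member of $\cB(H_m)$ is at distance more than $\eta$ from $f\circ\Pi$. By Corollary~\ref{cor:eliminate}, the round rejects with probability at least $0.98$.

\paragraph{Case 2: $\dist(f,\cB(G))\le3\eta$.} Let $g\in\cB(G)$ be closest to $f$. Write $\delta=\dist(f,g)$, so that $\epsilon\le\delta\le3\eta$, and write $\delta_\Pi=\dist(f\circ\Pi,g\circ\Pi)$. By Corollary~\ref{cor:variance}, Chebyshev's inequality and Equation~\eqref{eq:parameters},
\begin{equation}
\label{eq:tail}
\Pr[\delta_\Pi>4\eta]\le\frac{2^{2-m}\delta}{\eta^2}\le\frac{\delta}{12}\le\frac{\min\{1,q\delta\}}{12}.
\end{equation}
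Let $Z$ be the number of $i\in\{q+1,\dots,2q\}$ with $f(\Pi(z_i))\ne g(\Pi(z_i))$. Then $\E[Z]=q\delta$. Using Corollary~\ref{cor:variance} and $q\le2^{m-2}$,
\[
\E[Z^2]\le q\delta+q^2\,\E[\delta_\Pi^2]\le q\delta+q^2(\delta^2+2^{2-m}\delta)\le q\delta(2+q\delta).
\]
By the Cauchy--Schwarz inequality,
\begin{equation}
\label{eq:hit}
\Pr[Z>0]\ge\frac{\E[Z]^2}{\E[Z^2]}\ge\frac{q\delta}{2+q\delta}\ge\frac{\min\{1,q\delta\}}{3}.
\end{equation}
By Equations~\eqref{eq:tail} and~\eqref{eq:hit}, with probability at least $\min\{1,q\delta\}/4$ we have both $Z>0$ and $\delta_\Pi\le4\eta$.

Fix $\Pi$ and $z_{q+1},\dots,z_{2q}$ for which this happens. The candidate $g\circ\Pi$ is ruled out, since $Z>0$. Every other $F\in\cB(H_m)$ satisfies $\dist(F,f\circ\Pi)\ge5\eta-4\eta=\eta$. By Corollary~\ref{cor:eliminate}, the points $z_1,\dots,z_q$ rule out all of these with probability at least $0.99$. So the round rejects with probability at least $0.99\min\{1,q\delta\}/4\ge\min\{1,q\epsilon\}/5$.
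\end{proof}

\section{Sparse Boolean functions with small coefficients}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $\omega=e^{2\pi i/p}$, $h=(p-1)/2$, $N=p^{n-1}$ and $T=(N-1)/2$. Note that $T$ is an integer with $N/3\le T\le N/2$. The real numbers $\theta_j=\omega^j+\omega^{-j}$, for $1\le j\le h$, are linearly independent over $\Q$, because $\omega,\dots,\omega^{p-1}$ are.

The $(T+1)^h$ sums $\sum_ja_j\theta_j$ with $a_j\in\{0,\dots,T\}$ are therefore distinct, and they lie in an interval of length at most $2hT$. Subtracting the two closest ones, we obtain integers $a_1,\dots,a_h\in[-T,T]$ with
\[
0<\Big|\sum_{j=1}^ha_j\theta_j\Big|\le\frac{2hT}{(T+1)^h-1}\le2hT^{1-h}.
\]
Put $n_0=T$ and $n_j=n_{p-j}=T+a_j$ for $1\le j\le h$. Then $0\le n_j\le N$ for all $j$. Let $f:\Z_p^n\to\pmone$ take the value $-1$ on exactly $n_j$ of the $N$ points with $x_1=j$, for each $j\in\Z_p$. Since the group has $s$ characters, $f\in\cB(\Z_p^n)$. For $\chi(x)=\omega^{x_1}$,
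\[
\wh{f}(\chi)=\frac{1}{pN}\sum_{j=0}^{p-1}(N-2n_j)\omega^{-j}=-\frac{2}{pN}\sum_{j=1}^ha_j\theta_j.
\]
Hence
\[
0<|\wh{f}(\chi)|\le\frac{4h}{p}\cdot\frac{T}{N}\cdot T^{-h}\le T^{-h}\le\left(\frac{3p}{s}\right)^h.\qedhere
\]
\end{proof}

\section{Conclusions}

The number of queries needed to test Fourier sparsity can be bounded independently of the underlying group. It is at most nearly linear in the sparsity for Abelian groups (Theorem~\ref{thm:abelian}), and at most polynomial for all finite groups (Theorem~\ref{thm:general}). This holds even though the non-zero Fourier coefficients of a sparse Boolean function can be smaller than any fixed inverse power of the sparsity (Theorem~\ref{thm:small}). Our analysis replaces lower bounds on coefficients with lower bounds on supports, which are the same over every group.

\paragraph{Open Problems.} For non-Abelian groups we have not determined the right exponent, and there is a gap between $\Omega(s)$ and $\widetilde{O}(s^4)$. The example after Theorem~\ref{thm:stability} shows that this gap cannot be narrowed by raising the threshold in that theorem. For Abelian groups, it remains to decide whether the factor $\log^3s$ is needed, and whether the query bound of Theorem~\ref{thm:abelian} can be achieved in time polynomial in $s$, $1/\epsilon$ and $\log|G|$.

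\end{document}
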